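\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
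\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\bar\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Leb}{\mathrm{Leb}}

\title[Mixing LLT under optimal tail conditions]
{The mixing local limit theorem for hyperbolic flows under optimal tail conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For suspension flows over Gibbs shifts with integrable roof function, we show that a distributional limit theorem, Gaussian or stable and in any dimension, implies the mixing local limit theorem, up to the contribution of the orbits which rarely return to the base. We give sharp conditions for this contribution to be negligible. In particular, in dimensions one and two the mixing local central limit theorem holds for Young towers with square integrable return time, with no arithmetic assumption and without exponential contraction along stable manifolds. The examples include suspensions over Pomeau--Manneville maps and the Bunimovich stadium flow.
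\end{abstract}

\maketitle

\section{Introduction}

For sums of independent random variables, the local limit theorem (LLT) of Gnedenko and Stone holds in the whole domain of attraction of any stable law. For hyperbolic flows, the known local theorems assume considerably more than convergence in distribution. Here we determine which of the additional assumptions are needed.

Let $\Phi^t$ be a suspension flow with roof function $\tau$ and invariant measure $\mu$. Let $\varphi_t$ be the integral of an $\R^d$-valued observable along an orbit of length $t$, and let $\psi$ be its integral between two consecutive returns to the base. Suppose that $\varphi_t/a_t$ converges to a law with density $\fg$. When there are no arithmetic obstructions, the mixing local limit theorem (MLLT) is the relation
\begin{equation}\label{eq:intro}
a_t^d\,\mu\big(\bm x\in A,\ \Phi^t\bm x\in B,\ \varphi_t(\bm x)\in wa_t+I\big)\to \fg(w)\,\mu(A)\,\mu(B)\,\Leb(I).
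\end{equation}
Early local theorems for flows are due to Waddington \cite{W96} and Iwata \cite{I08}. Dolgopyat and N\'andori \cite{DN20} derived \eqref{eq:intro}, for $a_t=\sqrt t$, from an MLLT for the pair $(\psi,\tau)$ over the base map and local moderate deviation bounds for this pair. Arguments of this type have given the MLLT for

(i) Young towers whose return time has tail $O(n^{-\beta})$ with $\beta>2$, provided that $d=1$, the pair is non-degenerate, stable manifolds contract exponentially and, for the statement on the original manifold, the pair is non-arithmetic \cite{DN20};

(ii) certain cocycles with stable limits over semiflows with bounded roof \cite{AT20};

(iii) the displacement in the Lorentz gas flow with infinite horizon \cite{PT23};

(iv) intermittent flows with $\alpha$-stable limits, $1<\alpha\le2$ \cite{MPT26}.

Melbourne, P\`ene and Terhesiu \cite[Section 1]{MPT26} list four restrictions in (iv). The limit law of the pair must be non-degenerate. Further assumptions are needed if $d\ge\alpha^2$. The base map must be a first return map. Finally, subexponential contraction along stable manifolds is allowed only for special observables, and they point out that this problem is unresolved even for the standard central limit theorem (CLT).

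We work over a Gibbs shift with countable alphabet, which covers expanding and hyperbolic Young towers. Apart from mild regularity, we assume only that the roof is integrable and that $\varphi_t$ satisfies a limit theorem. Let $N_t$ be the number of returns to the base up to time $t$. Stated informally, our results are the following.

\begin{enumerate}
\item For small $\delta>0$ the MLLT \emph{always} holds on the set $\{N_t\ge\delta t\}$, whose measure tends to one. A single formula covers all arithmetic cases.
\item Let $d=1$ and let the limit be Gaussian or stable of index $\alpha>1$. Then the MLLT holds with no further assumption for sets $A,B$ of bounded height, which is the form in which it is defined in \cite{DN20}. For general sets, the only possible correction comes from the orbits with $N_t=0$.
\item In any dimension, the MLLT holds for general sets if $\int_{\tau>t}\tau=o(a_t^{-d})$. This condition is necessary for some observables.
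\end{enumerate}

Thus in (i) it is enough that the return time is square integrable, for $d=1$ as well as $d=2$, and the three other provisos can be dropped (Corollary \ref{cor:L2}). The first, third and fourth restrictions of \cite{MPT26} are removed. The threshold $d<\alpha^2$ cannot be improved if only an upper bound for the tail of $\tau$ is known (Section \ref{ss:iid}). We also find that the CLT alone does not imply the LLT: for suspensions over Pomeau--Manneville maps and observables vanishing near the neutral orbit, the LLT holds exactly when the tail exponent exceeds $3/2$. We do not treat bases without a Gibbs structure, for which the abstract theorems of \cite{DN20,MPT26} remain the available tool.

The proof has two main ingredients. First, we never prove a local theorem for a fixed number $n$ of returns. We sum over $n$ against a smooth function of $n/t$ before inverting the Fourier transform, and summation by parts then replaces the moderate deviation bounds. The result is a statement about the Green function of a walk with drift. Such Green functions were studied in \cite{S69,GH13,B19} under second moment or domain of attraction assumptions on the whole pair $(\psi,\tau)$. Second, we induce on a set defined by conditions on the entire past and future. This preserves the Gibbs structure and the tail bounds, and makes all H\"older constants bounded.

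The results are stated in Section \ref{sec:res}. Sections \ref{sec:many} and \ref{sec:few} prove the main theorem for bounded H\"older constants, and Section \ref{sec:unb} removes this restriction. Section \ref{sec:YT} deals with Young towers, and Section \ref{sec:ex} contains examples.

\section{Local limit theorem for suspension flows}\label{sec:res}

\subsection{Definitions, assumptions}
Let $\cA$ be a finite or countable alphabet, $T$ the left shift on $X=\cA^{\Z}$, and $\nu$ a $T$-invariant probability measure. Fix $\theta\in(0,1)$.

\begin{notation}
\begin{enumerate}
\item $d_\theta(x,y)=\theta^{\min\{|j|:\,x_j\ne y_j\}}$, for two-sided and for one-sided sequences.
\item $[\ba]=\{x:x_0\dots x_{n-1}=\ba\}$ for a word $\ba$ of length $n$. Functions on $\cA$ are also viewed as functions of $x_0$.
\item $S_nf=\sum_{j=0}^{n-1}f\circ T^j$ and $S_{-n}f=-S_nf\circ T^{-n}$ for $n\ge0$.
\item $\hat Z(\xi)=\int Z(z)e^{-i\la\xi,z\ra}dz$. The letters $c,C$ denote positive constants.
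\end{enumerate}
\end{notation}

Let $f=(\psi,\tau):X\to\R^d\times(0,\infty)$ and $\bt=\nu(\tau)$. The set $\Omega=\{(x,s):0\le s<\tau(x)\}$ carries the topology of $X\times\R$ and the measure $\mu=\nu\otimes\Leb/\bt$. The suspension flow is
$$\Phi^t(x,s)=(T^{N_t}x,\ s+t-S_{N_t}\tau(x)),\qquad N_t=N_t(x,s)=\max\{n:S_n\tau(x)\le s+t\}.$$
Given $H:\Omega\to\R^d$, we study the cocycle
$$\varphi_t(x,s)=S_{N_t}\psi(x)+H(\Phi^t(x,s))-H(x,s).$$
The ergodic integral of an observable $\varphi$ corresponds to $\psi(x)=\int_0^{\tau(x)}\varphi(x,u)du$ and $H(x,s)=\int_0^s\varphi(x,u)du$. Our hypotheses are as follows.

\begin{enumerate}
\item[\bf (H1)] (\emph{Gibbs property}) There is $g:\cA^{\{0,1,\dots\}}\to(0,1]$ with $\nu(x_0=a\,|\,x_1,x_2,\dots)=g(a,x_1,x_2,\dots)$ and $|\log g(x)-\log g(y)|\le Cd_\theta(x,y)$ if $x_0=y_0$.
\item[\bf (H2)] $\inf\tau>0$, and $r(a)=\sup_{[a]}\tau$ is $\nu$-integrable. There is $L:\cA\to[1,\infty)$, with $\nu(L^c)<\infty$ for some $c>0$, such that $|f(x)-f(y)|\le L(x_0)d_\theta(x,y)$ if $x_0=y_0$.
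\item[\bf (H3)] $H$ is $\mu$-almost everywhere continuous, $H(x,0)=0$, and
$$|H(x,s)-H(y,s')|\le L(x_0)d_\theta(x,y)+C(1+|s-s'|)\quad\text{if }x_0=y_0.$$
\item[\bf (H4)] (\emph{Limit theorem}) There are $m_t\in\R^d$ and $A_t\in GL_d(\R)$ with $\|A_t^{-1}\|\to0$ such that $A_t^{-1}(\varphi_t-m_t)$ converges in distribution, with respect to $\mu$, to a random vector $\cS$ which is not concentrated on an affine hyperplane.
\end{enumerate}

For a word $\ba$ of length $n$ let $g_n(\ba x)=\prod_{j<n}g(T^j(\ba x))$. It is standard that {\bf(H1)} makes $T$ mixing and gives
\begin{equation}\label{eq:qi}
|\log g_n(\ba x)-\log g_n(\ba y)|\le Cd_\theta(x,y),\qquad C^{-1}\le\frac{\nu[\ba\ba']}{\nu[\ba]\nu[\ba']}\le C
\end{equation}
for all one-sided sequences $x,y$ and all words $\ba,\ba'$.

\subsection{The arithmetic factor}
Let $\Gamma$ be the group of those $\zeta=(\xi,b)\in\R^d\times\R$ for which there is a measurable $u_\zeta:\Omega\to S^1$ such that
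\begin{equation}\label{eq:Gamma}
u_\zeta\circ\Phi^t=e^{i(\la\xi,\varphi_t\ra+bt)}u_\zeta\quad\text{almost everywhere, for each }t>0.
\end{equation}
By ergodicity, $u_\zeta$ is unique up to a constant factor. By Fubini's theorem, \eqref{eq:Gamma} is equivalent to
\begin{equation}\label{eq:Gammabase}
u_\zeta(x,s)=v_\zeta(x)e^{i(\la\xi,H(x,s)\ra+bs)},\qquad v_\zeta\circ T=e^{i\la\zeta,f\ra}v_\zeta .
\end{equation}
We shall see that $\Gamma$ is discrete. It is therefore the dual of the torus $\R^{d+1}/\cV$, where $\cV=\{z:\la\zeta,z\ra\in2\pi\Z\text{ for all }\zeta\in\Gamma\}$ plays the role of the linearized group of \cite{DN20}.

By \emph{test functions} we mean bounded, almost everywhere continuous $\fX,\fY:\Omega\to\R$ and a continuous compactly supported $\fZ:\R^d\to\R$. With them we associate the Fourier series
\begin{equation}\label{eq:L}
\cL(W,t)\sim\sum_{\zeta=(\xi,b)\in\Gamma}\hat\fZ(\xi)\,\mu(\fX\bar u_\zeta)\,\mu(\fY u_\zeta)\,e^{-i(\la\xi,W\ra+bt)} .
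\end{equation}
If $\Gamma=\{0\}$, then $\cL=\mu(\fX)\mu(\fY)\int\fZ$. For a mixing flow and $d=1$ this is case (A) of \cite{DN20}. Rank one of $\Gamma$ corresponds to their cases (B) and (C), and rank two to (D) and (E).

\subsection{MLLT for $\Phi$}
Let $\fg$ be the density of $\cS$. We write
\begin{gather*}
\cI_{t,W}[E]=\int_E\fX\cdot\fY\circ\Phi^t\cdot\fZ(\varphi_t-W)\,d\mu,\qquad \fg_t(W)=\fg(A_t^{-1}(W-m_t)),\\
D_t=|\det A_t|,\qquad R(t)=\nu(r>t),\qquad U_t=\sum_{1\le n\le t}\frac1{D_n},\qquad M_t=\max_{1\le n\le t}\frac n{D_n}.
\end{gather*}

\begin{definition}
The MLLT holds for $\fX,\fY$ if for every $\fZ$, uniformly in $W\in\R^d$,
$$D_t\,\cI_{t,W}[\Omega]=\fg_t(W)\cL(W,t)+o(1)\quad\text{as }t\to\infty.$$
We call $\fX$ local if $x\mapsto\int_0^{\tau(x)}|\fX(x,s)|ds$ has a finite exponential moment.
\end{definition}

For example, a test function which vanishes for $s>s_0$ is local.

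\begin{theorem}\label{thm:main}
Assume {\bf(H1)}--{\bf(H4)}. Then $\cS$ has a bounded continuous density, $\Gamma$ is discrete, and \eqref{eq:L} is the Fourier series of a continuous function $\cL$ on $\R^{d+1}/\cV$. There is $\eps>0$ such that the following holds for all test functions as $t\to\infty$, uniformly in $W\in\R^d$.
\begin{enumerate}
\item[(a)] For every $0<\delta<1/\bt$,
$$D_t\,\cI_{t,W}[N_t\ge\delta t]=\fg_t(W)\cL(W,t)+o(1).$$
\item[(b)] $D_t\,\cI_{t,W}[N_t\ge1]=\fg_t(W)\cL(W,t)+o(1)+O\big(D_tR(\eps t)(U_t+\log t)\big)$.
\item[(c)] If $L$ is bounded, then $\log t$ can be omitted in (b). If moreover $\fX$ and $\fY$ vanish for $s>s_0$, then
$$D_t\,\cI_{t,W}[\Omega]=\fg_t(W)\cL(W,t)+o(1)+O\big(D_tR(\eps t)M_t\big).$$
\end{enumerate}
\end{theorem}

By (a), the MLLT holds for all $\fX,\fY$ if and only if
$$\sup_W\mu(N_t<\delta t,\ |\varphi_t-W|\le1)=o(1/D_t).$$
For bounded $\tau$ and small $\delta$ this set is empty when $t$ is large. The next two corollaries, in which {\bf(H1)}--{\bf(H4)} are assumed, give explicit criteria for unbounded $\tau$.

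\begin{corollary}\label{cor:d1}
Let $d=1$ and let $\cS$ be Gaussian or stable of index $\alpha>1$. Then the MLLT holds whenever at least one of $\fX,\fY$ is local. It holds for all $\fX,\fY$ if and only if
$$\sup_W\mu(N_t=0,\ |\varphi_t-W|\le1)=o(1/D_t).$$
\end{corollary}

\begin{corollary}\label{cor:d}
Let $d\ge1$.
\begin{enumerate}
\item[(a)] The MLLT holds for all $\fX,\fY$ if
\begin{equation}\label{eq:tail}
\int_{r>t}r\,d\nu=o(1/D_t).
\end{equation}
If $H$ is bounded and $r\le C\tau$, then \eqref{eq:tail} is also necessary.
\item[(b)] If $\alpha>1$, $d<\alpha^2$, $D_t=t^{d/\alpha+o(1)}$ and $R(t)\le t^{-\alpha+o(1)}$, then the conclusions of Corollary \ref{cor:d1} hold.
\item[(c)] Let $L$ be bounded and $D_t\asymp t^{d/\alpha}$, $\alpha>0$. If $R(t)=o(t^{-d/\alpha})$, which is automatic for $d\le\alpha$, then the MLLT holds for $\fX,\fY$ vanishing for $s>s_0$.
\end{enumerate}
\end{corollary}

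To check {\bf(H4)} we use the fact that it does not depend on the roof. Statements of this kind are well known, see \cite{MT04}. The following version is a by-product of our proof.

\begin{proposition}\label{prop:change}
Let $(\psi,\tau,H)$ and $(\psi,\tau',H')$ satisfy {\bf(H1)}--{\bf(H3)} over the same base, and let $\varphi_t,\varphi'_t$ be their cocycles. Suppose that $\|A_n^{-1}\|\to0$ and that $A_n^{-1}\varphi'_n$, $n\in\mathbb N$, converges in distribution to a vector $\cS$ whose characteristic function has no zeros. Then $A_{\lfloor t\bt'/\bt\rfloor}^{-1}\varphi_t$ converges in distribution to $\cS$.
\end{proposition}

\section{From the limit theorem to LLT for flows}\label{sec:many}

In this section and the next one, $L$ is bounded. A \emph{cell} is a pair $\bc=(a,j)$, where $a\in\cA$ and $0\le j<r(a)$ is an integer. Put $\Omega_\bc=\{(x,s)\in\Omega:x_0=a,\ j\le s<j+1\}$. Except for the last assertion of Theorem \ref{thm:main}(c), we use {\bf(H3)} only through its consequence
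\begin{enumerate}
\item[\bf (H3$'$)] $H$ is almost everywhere continuous, and each $H(\Omega_\bc)$ is covered by at most $C$ unit balls.
\end{enumerate}
Hypothesis {\bf(H4)} is not used before Lemma \ref{lem:reg}.

\subsection{Transfer operators}
We begin with Sinai's reduction to one-sided functions. Let $x^*$ be obtained from $x$ by replacing all negative coordinates with a fixed letter, and put $h(x)=\sum_{j\ge0}(f(T^jx)-f(T^jx^*))$. Then $h$ is bounded and $d_{\sqrt\theta}$-Lipschitz. The function
$$f^+=(\psi^+,\tau^+)=f-h+h\circ T$$
depends only on $x_0,x_1,\dots$ and is $d_{\sqrt\theta}$-Lipschitz on the sets $[a]$, uniformly in $a$. Let $\cB$ be the space of bounded $d_{\sqrt\theta}$-Lipschitz functions of $x_0,x_1,\dots$. For $\zeta=(\xi,b)$ define
$$P_\zeta u(x)=\sum_{a\in\cA}g(ax)e^{i\la\zeta,f^+(ax)\ra}u(ax).$$
We need the following standard properties of these operators on $\cB$, see \cite[\S\S1--4]{AD01}.
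\begin{enumerate}
\item[(P1)] $P_\zeta$ and $\partial_bP_\zeta$ are continuous in $\zeta$, and $\sup_n\|P_\zeta^n\|$ is locally bounded.
\item[(P2)] If $\zeta\notin\Gamma$, then $I-P_\zeta$ is invertible. If $\zeta_0\in\Gamma$, then $e^{i\la\zeta_0,f^+\ra}=v\circ T/v$ with $v\in\cB$, $|v|=1$, and so $P_{\zeta_0+\zeta}u=vP_\zeta(\bar vu)$.
\item[(P3)] For $\zeta$ near $0$, $P_\zeta^n=\lambda(\zeta)^n\Pi_\zeta+O(e^{-cn})$, where $\Pi_\zeta$ is a continuous family of rank one projections, $\Pi_0u=\nu(u)$ and $|\lambda|\le1$. The functions $\lambda$ and $\partial_b\lambda$ are continuous, $\lambda(0)=1$ and $\partial_b\lambda(0)=i\bt$.
\end{enumerate}
Let us recall why no moments of $\psi$ are needed. The term of $P_\zeta$ indexed by $a$ is analytic in $\zeta$. Locally uniformly in $\zeta$, its norm is $O(\nu[a])$ and the norm of its $b$-derivative is $O(r(a)\nu[a])$. Together with the Doeblin--Fortet inequality
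$$\|P_\zeta^nu\|\le C(1+|\zeta|)(\theta^{n/2}\|u\|+\|u\|_{L^1})$$
this gives (P1), quasicompactness, and (P3). The nonzero fixed points of $P_\zeta$ in $\cB$ are the multiples of the one-sided measurable unimodular solutions of $v\circ T=e^{i\la\zeta,f^+\ra}v$. Every two-sided solution is one-sided, because $v=e^{-i\la\zeta,S_nf^+\ra}v\circ T^n$ and the $L^1$ distance from $v\circ T^n$ to the one-sided functions tends to zero. In view of \eqref{eq:Gammabase}, this gives (P2).

Write $\lambda=e^{-\kappa}$ with $\kappa(0)=0$, and let $\cU=\{|\xi|<\eps_1,\ |b|<\eps_0\}$, where $\eps_1\ll\eps_0\ll1$. Since $\partial_b\kappa$ is close to $-i\bt$, the equation $\operatorname{Im}\kappa(\xi,b)=0$ has a unique solution $b=\beta(\xi)$ in $\cU$. The function $\beta$ is continuous and $\beta(0)=0$. Put
$$q(\xi)=\kappa(\xi,\beta(\xi))/\bt\ge0,\qquad\Lambda(\xi)=q(\xi)+i\beta(\xi).$$
Integrating $\partial_b\kappa$ we obtain
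\begin{equation}\label{eq:kappa}
\kappa(\xi,b)=\bt\big[q(\xi)-i(b-\beta(\xi))(1+\mathcal E(\xi,b))\big],
\end{equation}
where $|\mathcal E|\le1/4$ on $\cU$ and $\mathcal E(\zeta)\to0$ as $\zeta\to0$. In particular,
\begin{equation}\label{eq:lower}
|1-\lambda(\xi,b)|\ge c\,(q(\xi)+|b-\beta(\xi)|)\quad\text{on }\cU.
\end{equation}

\begin{lemma}[Smooth sums]\label{lem:smooth}
Let $\omega\in C_c^\infty(0,\infty)$, $k\ge1$, and $\Sigma_m(\zeta)=\sum_n\omega(n/m)\lambda(\zeta)^n$ for $m\ge1$, $\zeta\in\cU$.
\begin{enumerate}
\item[(a)] For fixed $l\ge0$, $\|\sum_{n\ge0}\omega((n+l)/m)P_\zeta^n\|=O(m^{-k})$ as $m\to\infty$, uniformly on compact sets disjoint from $\Gamma$.
\item[(b)] $\int_{|b|<\eps_0}|\Sigma_m(\xi,b)|\,db\le C_k(1+mq(\xi))^{-k}$.
\item[(c)] If $E:\cU\to\mathbb C$ is bounded and continuous, then as $t\to\infty$ and $\xi\to0$ jointly,
$$\frac1{2\pi}\int_{|b|<\eps_0}E(\xi,b)e^{-ibt}\Sigma_t(\xi,b)\,db=E(0)\frac{\omega(1/\bt)}{\bt}e^{-t\Lambda(\xi)}+o(1).$$
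\end{enumerate}
\end{lemma}

\begin{proof}
If $l=0$ or $m$ is large, then $w_n=\omega((n+l)/m)$ vanishes for $n\le0$. For a power bounded operator $Q$, the coefficients of $(I-Q)^k\sum w_nQ^n$ are the $k$th differences of $w_n$. They are $O(m^{-k})$, and $O(m)$ of them are nonzero. Hence
$$\Big\|(I-Q)^k\sum w_nQ^n\Big\|\le C_km^{1-k}\quad\text{for every }k\ge0.$$
With $Q=P_\zeta$, this and (P1), (P2) give (a). With $Q=\lambda(\zeta)$ and \eqref{eq:lower} we get
\begin{equation}\label{eq:dom}
|\Sigma_m(\xi,b)|\le C_k\,m\,(1+mq(\xi))^{-k}(1+m|b-\beta(\xi)|)^{-2},
\end{equation}
which gives (b).

It is enough to prove (c) along sequences with $tq(\xi)\to q_*\in[0,\infty]$. If $q_*=\infty$, both sides tend to zero. Otherwise put $b=\beta(\xi)+y/t$. By \eqref{eq:kappa}, for fixed $y$ the Riemann sum $t^{-1}\Sigma_t(\xi,b)$ tends to $\int\omega(u)e^{-u\bt(q_*-iy)}du$. By \eqref{eq:dom} and dominated convergence, the left side of (c), multiplied by $e^{it\beta(\xi)}$, tends to
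$$\frac{E(0)}{2\pi}\int e^{-iy}\int\omega(u)e^{-u\bt q_*}e^{iu\bt y}\,du\,dy=E(0)\frac{\omega(1/\bt)}{\bt}e^{-q_*}.$$
The last equality is Fourier inversion.
\end{proof}

\subsection{The characteristic function of the cocycle}
The next lemma allows us to read off the behaviour of $\Lambda$ from the limit theorem for the flow.

\begin{lemma}\label{lem:char}
$\mu(e^{i\la\xi,\varphi_t\ra})=e^{-t\Lambda(\xi)}+o(1)$ as $t\to\infty$ and $\xi\to0$ jointly.
\end{lemma}

\begin{proof}
Write $h=(h_\psi,h_\tau)$. For $n\in\Z$ define the following functions on $\Omega$:
$$\sigma_n(x,s)=S_n\tau(x)+h_\tau(T^nx)-s,\qquad e_n(x,s)=S_n\psi(x)+h_\psi(T^nx)-H(x,s).$$
If $n+j=N_t+n'$, then
\begin{equation}\label{eq:ident}
\begin{gathered}
\sigma_{n+j}=\sigma_n+S_j\tau^+(T^nx)=t+\sigma_{n'}\circ\Phi^t,\\
S_j\psi^+(T^nx)=\varphi_t+e_{n'}\circ\Phi^t-e_n .
\end{gathered}
\end{equation}
Take $\omega$ with $\omega(1/\bt)=1$, and an even Schwartz function $\phi\ge0$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset(-\eps_0,\eps_0)$. We evaluate in two ways the integral
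$$J=\int\sum_{n,j\in\Z}\phi(\sigma_n)\,\phi(\sigma_{n+j}-t)\,\omega(j/t)\,e^{i\la\xi,S_j\psi^+(T^nx)\ra}\,d\mu(x,s).$$
The intervals between consecutive returns tile $\R$. Therefore $\int\sum_nF(T^nx,\sigma_n)d\mu=\bt^{-1}\iint F(x,\sigma)\,d\sigma\,d\nu$ for integrable $F$, and
\begin{align*}
J&=\frac1\bt\sum_j\omega(j/t)\int(\phi*\phi)(S_j\tau^+-t)\,e^{i\la\xi,S_j\psi^+\ra}d\nu\\
&=\frac1{2\pi\bt}\int\hat\phi(b)^2e^{-ibt}\sum_j\omega(j/t)\,\nu(P_{(\xi,b)}^j1)\,db=\bt^{-2}e^{-t\Lambda(\xi)}+o(1)
\end{align*}
by (P3) and Lemma \ref{lem:smooth}(c).

Now use $n,n'$ as summation indices. Since $|\sigma_n|\ge c|n|-C$, the series $G=\sum_n\phi(\sigma_n)$ converges uniformly. For fixed $n,n'$, both $\omega((N_t+n'-n)/t)$ and $e^{i\la\xi,e_{n'}\circ\Phi^t-e_n\ra}$ tend to $1$ in measure, by the ergodic theorem and the invariance of $\mu$. So \eqref{eq:ident} gives
$$J=\int G\cdot G\circ\Phi^t\,e^{i\la\xi,\varphi_t\ra}d\mu+o(1).$$
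Finally, replace $\phi(y)$ by $\epsilon\phi(\epsilon y)$. Since $\sigma_n/n\to\bt$ as $|n|\to\infty$, we have $G\to1/\bt$ boundedly and almost everywhere as $\epsilon\to0$. The lemma follows.
\end{proof}

Let $B_t$ be the transpose of $A_t$, and let $\Theta(\eta)=\mathbb Ee^{i\la\eta,\cS\ra}$. By {\bf(H4)} and Lemma \ref{lem:char},
\begin{equation}\label{eq:conv}
\exp\big(-t\Lambda(B_t^{-1}\eta)-i\la B_t^{-1}\eta,m_t\ra\big)\to\Theta(\eta)\quad\text{locally uniformly in }\eta.
\end{equation}

\begin{lemma}\label{lem:reg}
After changing $A_t$ on a bounded interval and decreasing $\eps_1$, we have the following.
\begin{enumerate}
\item[(a)] $D_s\le CD_t$ for $s\le2t$. Hence there is an integer $k_0\ge1$ with $D_t\le C(t/s)^{k_0}D_s$ for $s\le t$.
\item[(b)] $1+tq(\xi)\ge c(1+|B_t\xi|)^\gamma$ for some $\gamma>0$, all $t>0$ and all $|\xi|<\eps_1$.
\item[(c)] $\Theta$ is integrable and $\Gamma$ is discrete.
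\end{enumerate}
\end{lemma}

\begin{proof}
As $\cS$ is not concentrated on a hyperplane, $Q=-\log|\Theta|$ is finite and positive on some punctured ball $0<|\eta|\le\eta_0$. By \eqref{eq:conv}, $tq(B_t^{-1}\eta)\to Q(\eta)$ uniformly on this ball. Let $c_1=\min_{|\eta|=\eta_0}Q$, and choose $0<\eta_1<\eta_0$ with $Q\le c_1/8$ for $|\eta|\le\eta_1$. There are $t_0$ and $c_2>0$ such that for $t\ge t_0$
\begin{align*}
tq(\xi)&\le c_1/4&&\text{if }|B_t\xi|\le\eta_1,\\
tq(\xi)&\ge3c_1/4&&\text{if }|B_t\xi|=\eta_0,\\
tq(\xi)&\ge c_2&&\text{if }\eta_1\le|B_t\xi|\le\eta_0.
\end{align*}
If $s,t\ge t_0$ and $s\le2t$, the first two lines show that $|B_t\xi|\le\eta_1$ and $|B_s\xi|=\eta_0$ are incompatible. Put $A_t=A_{t_0}$ for $t<t_0$; this changes $U_t$ and $M_t$ by bounded factors only. With $K=\eta_0/\eta_1$ we get
$$|B_s\xi|\le K|B_t\xi|\quad\text{for all }\xi\text{ and }0<s\le2t,$$
which implies (a).

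Decrease $\eps_1$ so that $|B_u\xi|\le\eta_0$ for $|\xi|<\eps_1$ and $u\le2t_0$. In (b) we may assume $|B_t\xi|>\eta_0$. Let $j\ge1$ be the least integer such that $u=2^{-j}t$ satisfies $|B_u\xi|\le\eta_0$. Then $u>t_0$ and $|B_u\xi|\ge\eta_1$. Hence $tq(\xi)\ge c_22^j$, while $|B_t\xi|\le K^j\eta_0$. This proves (b).

By (b) and \eqref{eq:conv}, $|\Theta(\eta)|\le\exp(1-c|\eta|^\gamma)$. Letting $t\to\infty$ in (b), we also get $q(\xi)>0$ for $\xi\ne0$. If $\zeta\in\Gamma\cap\cU$, then $\lambda(\zeta)=1$ by (P2) and (P3), so $\zeta=0$ by \eqref{eq:lower}.
\end{proof}

In particular, $\fg$ exists and is bounded and continuous, and $D_t=O(t^{k_0})$.

\subsection{Averaged LLT for the base map}

\begin{lemma}[Concentration]\label{lem:conc}
Given $\rho>0$ and $0<c_1<c_2$, there is $C$ such that
$$\sum_{c_1m\le n\le c_2m}\nu(|S_nf-p|\le\rho)\le C/D_m\quad\text{for all }m\ge1,\ p\in\R^{d+1}.$$
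\end{lemma}

\begin{proof}
Take $\omega\ge1_{[c_1,c_2]}$, and a Schwartz function $Z\ge0$ such that $\hat Z$ is supported in $\cU$ and $Z\ge1$ on the ball of radius $\rho+2\|h\|_\infty$. The sum is at most
$$\sum_n\omega(n/m)\int Z(S_nf^+-p)\,d\nu\le C\int_\cU|\Sigma_m(\zeta)|\,d\zeta+Ce^{-cm}.$$
By Lemmas \ref{lem:smooth}(b) and \ref{lem:reg}(b), the last integral is at most $C\int(1+|B_m\xi|)^{-d-1}d\xi\le C/D_m$.
\end{proof}

Solving \eqref{eq:Gammabase} for a basis of $\Gamma$, we find a bounded measurable $\vartheta:X\to\R^{d+1}$ such that one can take $v_\zeta=e^{i\la\zeta,\vartheta\ra}$ for all $\zeta\in\Gamma$. Normalize the Haar measure $u_\cV$ of $\cV$ so that the quotient of Lebesgue measure by $u_\cV$ is a probability measure on $\R^{d+1}/\cV$. For $p\in\R^{d+1}/\cV$ put
$$\cM_p(F)=\iint\int_\cV F\big(x,y,z+\vartheta(y)-\vartheta(x)-p\big)\,du_\cV(z)\,d\nu(x)\,d\nu(y).$$

\begin{proposition}\label{prop:green}
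Let $F$ be a bounded measurable function on $X\times X\times\R^{d+1}$ which vanishes when the last variable is large. Suppose that $F$ is continuous at each point of $X_0\times X_0\times\R^{d+1}$, where $\nu(X_0)=1$. Then $\cM_p(F)$ is continuous in $p$, and for $\omega\in C_c^\infty(0,\infty)$, $\omega\ge0$, we have uniformly in $W$
$$D_t\sum_n\omega(n/t)\int F\big(x,T^nx,S_nf(x)-(W,t)\big)d\nu=\frac{\omega(1/\bt)}\bt\,\fg_t(W)\,\cM_{(W,t)}(F)+o(1).$$
\end{proposition}

\begin{proof}
Continuity follows from dominated convergence. Replacing $F$ by $F(x,y,z+h(x)-h(y))$ and $\vartheta$ by $\vartheta+h$, we may assume that $f=f^+$. Shrink $\cU$ so that its $\Gamma$-translates are disjoint.

We first prove the formula for $F=u(x)w(y)Z(z)$, where $u,w$ are indicators of cylinders on the coordinates $-l,\dots,l$ (or are equal to $1$), and $\hat Z\in C_c^\infty(\R^{d+1})$. Its left side equals
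\begin{equation}\label{eq:fourier}
\frac{D_t}{(2\pi)^{d+1}}\int\hat Z(\zeta)\,e^{-i\la\zeta,(W,t)\ra}\sum_n\omega(n/t)\,\mathcal C_n(\zeta)\,d\zeta,
\end{equation}
where, for $n\ge l$,
$$\mathcal C_n(\zeta)=\int u\,e^{i\la\zeta,S_nf\ra}\,w\circ T^n\,d\nu=\int P_\zeta^{n-l}\big(P_0^l(u\circ T^l)\big)\,e^{i\la\zeta,S_lf\ra}\,w\circ T^l\,d\nu .$$
By Lemma \ref{lem:smooth}(a), the complement of $\Gamma+\cU$ contributes $o(1)$. For $\zeta_0\in\Gamma$ and $\zeta\in\cU$, (P2) and (P3) give
$$\hat Z(\zeta_0+\zeta)\,\mathcal C_n(\zeta_0+\zeta)=E(\zeta)\lambda(\zeta)^n+O(e^{-cn})$$
with a bounded continuous $E$. Taking $\zeta=0$ and using the mixing of $T$, we find $E(0)=\hat Z(\zeta_0)\nu(u\bar v_{\zeta_0})\nu(wv_{\zeta_0})$. Let $I_t(\xi)$ be the left side of Lemma \ref{lem:smooth}(c), extended by zero to $|\xi|\ge\eps_1$. Substitute $\xi=B_t^{-1}\eta$. Up to $o(1)$, the contribution of $\zeta_0+\cU$ to \eqref{eq:fourier} is
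$$\frac{e^{-i\la\zeta_0,(W,t)\ra}}{(2\pi)^d}\int e^{-i\la\eta,A_t^{-1}(W-m_t)\ra}\Big[e^{-i\la B_t^{-1}\eta,m_t\ra}I_t(B_t^{-1}\eta)\Big]d\eta .$$
The bracket does not depend on $W$. It tends to $E(0)\omega(1/\bt)\bt^{-1}\Theta(\eta)$ by Lemma \ref{lem:smooth}(c) and \eqref{eq:conv}. It is $O((1+|\eta|)^{-d-1})$ by Lemmas \ref{lem:smooth}(b) and \ref{lem:reg}(b), so it converges in $L^1$. Only finitely many $\zeta_0$ are involved. Thus, uniformly in $W$, \eqref{eq:fourier} equals
$$\frac{\omega(1/\bt)}\bt\,\fg_t(W)\sum_{\zeta\in\Gamma}\hat Z(\zeta)\,e^{-i\la\zeta,(W,t)\ra}\,\nu(u\bar v_\zeta)\,\nu(wv_\zeta)+o(1).$$
By the Poisson formula $\sum_{\zeta\in\Gamma}\hat Z(\zeta)e^{i\la\zeta,y\ra}=\int_\cV Z(y+z)\,du_\cV(z)$, the sum is $\cM_{(W,t)}(F)$.

The passage to general $F$ follows Breiman \cite[Chapter 10]{Br68}. Write the left side of the proposition as $\mathcal G_{t,W}(F)$, where $\mathcal G_{t,W}$ is a positive measure. By compactness, it suffices to consider sequences along which $(W,t)\to p$ in $\R^{d+1}/\cV$ and $\omega(1/\bt)\bt^{-1}\fg_t(W)\to\fg_*$. Choose $Z_0\ge0$ with $\hat Z_0\in C_c^\infty$ and $Z_0(z)\ge1$ on the support of $F$. Apply the first step to the functions $Z_0(z)e^{i\la\zeta,z\ra}$. By L\'evy's continuity theorem, for all $u,w$ as above the $z$-marginal of $uwZ_0\mathcal G_{t,W}$ converges weakly to that of $\fg_*uwZ_0\cM_p$. Products of two cylinders and a continuity box determine weak convergence \cite[Theorem 2.2]{Bi68}, so $Z_0\mathcal G_{t,W}\to\fg_*Z_0\cM_p$ weakly. It remains to integrate $F/Z_0$, which is bounded and $\cM_p$-almost everywhere continuous.
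\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a) for bounded $L$}
Extend functions on $\Omega$ by zero to $X\times\R$. For cells $\bc=(a,j)$, $\bc'=(a',j')$ and $(z,z')\in\R^d\times\R$ put
$$F_{\bc,\bc'}(x,y,z,z')=\int(\fX1_{\Omega_\bc})(x,s)\,(\fY1_{\Omega_{\bc'}})(y,s-z')\,\fZ\big(z+H(y,s-z')-H(x,s)\big)ds.$$
The point $(T^nx,s+t-S_n\tau(x))$ lies in $\Omega$ exactly when $n=N_t(x,s)$. Hence
\begin{equation}\label{eq:cells}
\cI_{t,W}[N_t=n]=\frac1\bt\sum_{\bc,\bc'}\int F_{\bc,\bc'}\big(x,T^nx,S_nf(x)-(W,t)\big)d\nu .
\end{equation}
For almost every $x$, the discontinuities of $\fX,\fY,H$ meet the fibre over $x$ in a null set. By dominated convergence, $F_{\bc,\bc'}$ has the continuity property required in Proposition \ref{prop:green}. These functions are uniformly bounded, and they vanish unless
$$x_0=a,\quad y_0=a',\quad|z'-j+j'|\le1,\quad z\in\operatorname{supp}\fZ+H(\Omega_\bc)-H(\Omega_{\bc'}).$$
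By {\bf(H3$'$)}, this confines $(z,z')$ to a bounded number of unit balls. Consequently,
\begin{equation}\label{eq:Mbound}
|\cM_p(F_{\bc,\bc'})|\le C\nu[a]\nu[a'].
\end{equation}
Since $L$ is bounded, the oscillation of $S_nf$ on $[\ba]$ is bounded uniformly over all $n$ and all words $\ba$ of length $n$. Separating the letters $x_0$ and $x_n$ by \eqref{eq:qi}, we get for $n\ge1$
\begin{equation}\label{eq:cellbound}
\int\big|F_{\bc,\bc'}\big(x,T^nx,S_nf-(W,t)\big)\big|\,d\nu\le C\nu[a]\nu[a']\sum_{i=1}^K\nu(|S_{n-1}f-p_i|\le\rho).
\end{equation}
Here $C,K,\rho$ depend only on the system and the test functions, and the points $p_i$ do not depend on $n$. Their last coordinate can be taken equal to $\lfloor t\rfloor-j^*-j'$, where $j^*=\lceil r(a)\rceil-1-j$.

Multiply \eqref{eq:cells} by $D_t\omega(n/t)$ and sum over $n$. By \eqref{eq:cellbound} and Lemma \ref{lem:conc}, for large $t$ the term indexed by $\bc,\bc'$ is $O(\nu[a]\nu[a'])$. Also $\sum_\bc\nu[a]\le\nu(r)+1$. So Proposition \ref{prop:green} can be applied term by term, and
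\begin{equation}\label{eq:smoothMLLT}
D_t\sum_n\omega(n/t)\,\cI_{t,W}[N_t=n]=\omega(1/\bt)\,\fg_t(W)\,\cL(W,t)+o(1),
\end{equation}
where $\cL(p)=\bt^{-2}\sum_{\bc,\bc'}\cM_p(F_{\bc,\bc'})$. This function is continuous by \eqref{eq:Mbound}. For $\zeta\in\Gamma$,
$$\int_{\R^{d+1}/\cV}\cM_p(F)e^{i\la\zeta,p\ra}dp=\iint\bar v_\zeta(x)v_\zeta(y)\int_{\R^{d+1}}F(x,y,z)e^{-i\la\zeta,z\ra}dz\,d\nu(x)\,d\nu(y).$$
Inserting $F_{\bc,\bc'}$, summing over the cells and using \eqref{eq:Gammabase}, we see that the Fourier coefficient of $\cL$ at $\zeta$ is $\hat\fZ(\xi)\mu(\fX\bar u_\zeta)\mu(\fY u_\zeta)$, as claimed in \eqref{eq:L}.

By linearity we may assume that the test functions are nonnegative. For $t\ge1$ the ratio $N_t/t$ lies in $[0,1+1/\inf\tau]$. On this interval, $1_{[\delta,\infty)}$ lies between two functions $\omega$ with $\omega(1/\bt)=1$. So (a) follows from \eqref{eq:smoothMLLT}. \qed

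\section{Orbits with few returns}\label{sec:few}

\subsection{Local bounds}
The first lemma is a version of the Hoffmann-J{\o}rgensen inequality \cite{HJ74}. It uses only {\bf(H1)} and the integrability of $r$.

\begin{lemma}\label{lem:HJ}
For all $k,l\ge1$ and $u>0$,
$$\nu\Big(S_lr\ge u,\ \max_{0\le i<l}r(x_i)\le\frac u{2k}\Big)\le C_k(l/u)^k.$$
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the set of words of length at most $l$ along which the sum of $r$ first reaches $u/(2k)$ at the last letter. By Markov's inequality, $\sum_{\ba\in\mathcal W}\nu[\ba]\le2kl\nu(r)/u$. If all letters of such a word satisfy $r\le u/(2k)$, then its sum is less than $u/k$. So on the event in question, $x_0\dots x_{l-1}$ begins with $k$ consecutive words from $\mathcal W$. Now apply \eqref{eq:qi}.
\end{proof}

\begin{lemma}\label{lem:few}
Let $k=k_0+1$ and $\eps=1/(20k)$. Fix $\rho>0$ and write $\pi_n(w,s)=\nu(|S_nf-(w,s)|\le\rho)$. There is $C$ such that for all large $t$ and all $w\in\R^d$,
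\begin{enumerate}
\item[(a)] $\sum_{s\in\Z,\,s\le t}\ \sup_{w'}\sum_{n\ge0}\pi_n(w',s)\le CU_t$;
\item[(b)] $\sum_{n\ge0}(n+1)\pi_n(w,s)\le CM_t$ for $s\le t$;
\item[(c)] $\sum_{0\le n\le\delta t}\pi_n(w,s)\le C\delta/D_t+CR(\eps t)M_t$ for $t/4\le s\le t$ and $0<\delta\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in(0,\infty]$, define $\pi_n^y$ like $\pi_n$, with the additional condition $\max_{0\le i<n}r(x_i)\le y$. We claim that
\begin{equation}\label{eq:split}
\sum_{3l/2\le n\le2l}\pi_n^y(w,s)\le\frac C{D_l}\,\nu\Big(S_lr\ge\frac{s-\rho}2,\ \max_{0\le i<l}r(x_i)\le y\Big).
\end{equation}
We split the orbit in two, as is done for the local deviation bounds in \cite{DN20}. On the event defining $\pi_n^y$, the sum of $r$ over either the first $l$ or the last $l$ letters of $x_0\dots x_{n-1}$ is at least $(s-\rho)/2$. Once these $l$ letters are fixed, the sum of $f$ over the other $n-l\in[l/2,l]$ positions lies in a ball of bounded radius which does not depend on $n$. So \eqref{eq:split} follows from \eqref{eq:qi} and Lemma \ref{lem:conc}.

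Every $n\ge2$ lies in $[3l/2,2l]$ for at least $cn$ integers $l$, all of them at most $n$. Also $\pi_n(w,s)=0$ unless $n\inf\tau\le s+\rho$. By Lemma \ref{lem:reg}(a), replacing $t$ by a fixed multiple of $t$ changes $U_t$ and $M_t$ by bounded factors.

(a) The terms $n=0,1$ contribute $O(1)$. By \eqref{eq:split}, the others contribute at most
$$\sum_{l\le Ct}\frac C{lD_l}\sum_{s\ge-\rho}\nu\Big(S_lr\ge\frac{s-\rho}2\Big)\le\sum_{l\le Ct}\frac C{D_l}\le CU_t .$$

(b) For $s<2\rho+1$ the sum is bounded. Otherwise \eqref{eq:split} and Markov's inequality bound it by $C+C\sum_{l\le Cs}l/(sD_l)\le CM_t$.

(c) For large $t$ we have $\pi_0^{\eps t}=\pi_1^{\eps t}=0$ and $(s-\rho)/2\ge t/10$. By \eqref{eq:split} and Lemmas \ref{lem:HJ} and \ref{lem:reg}(a),
$$\sum_{n\le\delta t}\pi_n^{\eps t}(w,s)\le C\sum_{l\le\delta t}\frac{(l/t)^k}{lD_l}\le\frac{C\delta}{D_t}.$$
Each remaining word has the form $\ba a\ba'$ with $r(a)>\eps t$. By \eqref{eq:qi}, $\nu[\ba a\ba']\le C\nu[a]\nu[\ba\ba']$. Deleting $a$ subtracts $f_a+O(1)$ from the sum of $f$, where $f_a$ is any value of $f$ on $[a]$. A word of length $n$ can be written as $\ba\ba'$ in $n+1$ ways. So the remaining words contribute at most
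$$C\sum_{a:\,r(a)>\eps t}\nu[a]\sum_{n\ge0}(n+1)\,\nu\big(|S_nf-(w,s)+f_a|\le\rho+C\big)\le CR(\eps t)M_t,$$
by part (b) with a larger radius.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b),(c) for bounded $L$}
For an integer $i\ge0$, the sum of $\nu[a]$ over the cells with $j=i$ equals $R(i)$, and so does the sum over the cells with $j^*=i$. Therefore \eqref{eq:cells} and \eqref{eq:cellbound} give
$$|\cI_{t,W}[1\le N_t<\delta t]|\le C\sum_{i,i'\ge0}R(i)R(i')\,\sup_w\sum_{n\le\delta t}\pi_n(w,\lfloor t\rfloor-i-i').$$
Recall that $\sum_iR(i)<\infty$. By Lemma \ref{lem:few}(a), the terms with $\max(i,i')\ge t/3$ add up to at most $CR(t/3)U_t$. Lemma \ref{lem:few}(c) applies to the other terms, and $M_t\le CU_t$ by Lemma \ref{lem:reg}(a). Hence
$$|\cI_{t,W}[1\le N_t<\delta t]|\le C\delta/D_t+CR(\eps t)U_t,$$
with $C$ independent of $\delta\in(0,1]$. Since $\delta$ can be arbitrarily small, part (a) of the theorem gives part (b) without the logarithm.

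Suppose now that $\fX,\fY$ vanish for $s>s_0$. By {\bf(H3)}, $|H(x,s)|\le C(1+s)$. So the integrand of $\cI_{t,W}$ vanishes unless $s\le s_0$ and $|S_{N_t}f-(W,t)|\le\rho$, for a suitable $\rho$. Thus $|\cI_{t,W}[N_t<\delta t]|\le C\sum_{n\le\delta t}\pi_n(W,t)$, and Lemma \ref{lem:few}(c) completes the proof of part (c) of the theorem. \qed

\section{Unbounded H\"older constants}\label{sec:unb}

\subsection{A regeneration set}
We return to general $L$. For a large integer $J$ put
$$\ell(a)=\max\Big\{0,\Big\lceil\frac{2\log L(a)}{\log(1/\theta)}\Big\rceil-J\Big\},\qquad Y=\{x\in X:\ \ell(x_j)\le|j|\text{ for all }j\in\Z\}.$$
Thus $L\le\theta^{-(J+\ell)/2}$. The set $Y$ is a symbolic analogue of a Pesin set. Conditions of the same type define the regeneration times in \cite{CFF02}.

\begin{lemma}\label{lem:Y}
We have $\nu(Y)\to1$ as $J\to\infty$. For $J$ large and all $l\ge1$,
$$\nu\big(\#\{0\le j<l:T^jx\notin Y\}\ge l/2\big)\le Ce^{-cl}.$$
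\end{lemma}

\begin{proof}
By {\bf(H2)}, there is $c_0>0$ such that $\epsilon_J=\nu(e^{c_0\ell}1_{\ell>0})\to0$ as $J\to\infty$. Hence $\nu(X\setminus Y)\le\epsilon_J\sum_je^{-c_0|j|}\to0$.

Let $d_i$ be the distance from $i$ to $[0,l-1]$. We have $T^jx\notin Y$ exactly when $|i-j|<\ell(x_i)$ for some $i$. A given $i$ accounts for at most $2(\ell(x_i)-d_i)_+$ values of $j\in[0,l-1]$. So on the event in question $\sum_i(\ell(x_i)-d_i)_+\ge l/4$. The conditional law of $x_i$ given $x_{i+1},x_{i+2},\dots$ is at most $C$ times its unconditional law. Successive conditioning therefore gives
$$\int\exp\Big(c_0\sum_i(\ell(x_i)-d_i)_+\Big)d\nu\le\prod_i(1+C\epsilon_Je^{-c_0d_i})\le e^{C'\epsilon_Jl},$$
with $C'$ independent of $J$. Now apply Markov's inequality.
\end{proof}

Call a nonempty word $a_0\dots a_{n-1}$ \emph{admissible} if $\ell(a_i)\le\min(i,n-i)$ for all $i$. Call it a \emph{block} if in addition it is not a concatenation of two admissible words. The following two facts are immediate from the definition of $Y$.
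\begin{enumerate}
\item The word read between two visits to $Y$ is admissible.
\item In a two-sided concatenation of admissible words, the beginning of each word is a visit to $Y$.
\end{enumerate}
Hence the points of $Y$ which return infinitely often in both time directions are exactly the free concatenations of blocks with a block starting at $0$. Their visits to $Y$ are exactly the beginnings of the blocks. So the first return map to $Y$ is the full two-sided shift over the alphabet of blocks.

Let $\mathfrak r$ be the first return time to $Y$. On the new shift put
$$\tilde\nu=\nu(\,\cdot\,|Y),\qquad\tilde f=S_{\mathfrak r}f,\qquad\tilde H(x,s)=\varphi_s(x,0).$$
We mark all objects of the new system with a tilde. The map $(x,s)\mapsto\Phi^s(x,0)$ is a measure preserving isomorphism $\tilde\Omega\to\Omega$ which respects the flows and the cocycles. It is continuous outside the null set where $s=S_i\tau(x)$ for some $i$. So test functions on $\Omega$ give test functions on $\tilde\Omega$, while {\bf(H4)}, $\Gamma$ and the series \eqref{eq:L} are unchanged.

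\begin{lemma}\label{lem:induce}
For $J$ large, the new system satisfies {\bf(H1)}, {\bf(H2)} with bounded $\tilde L$, and {\bf(H3$'$)}. Moreover, for each $k\ge1$ and all $t\ge1$,
\begin{equation}\label{eq:Rtilde}
\tilde R(t)\le CR\big(t/(2k)\big)+C_kt^{(1-k)/2}.
\end{equation}
\end{lemma}

\begin{proof}
For a one-sided sequence $y$, let $\varsigma(y)$ be the conditional probability that $\ell(x_j)\le|j|$ for all $j<0$, given $(x_0,x_1,\dots)=y$. It is a decreasing limit of sums of $g_n(\ba y)$ over sets of words which do not depend on $y$. By \eqref{eq:qi} and $\nu(Y)>0$, it is positive and $|\log\varsigma(y)-\log\varsigma(y')|\le Cd_\theta(y,y')$. Under $\tilde\nu$, the sequence $(x_0,x_1,\dots)$ has density $\varsigma/\nu(Y)$ on the set of one-sided concatenations of blocks, and it determines these blocks. Therefore the conditional probability of a block $\ba$ of length $n$, given that the following blocks form $y$, is
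$$\tilde g(\ba y)=g_n(\ba y)\,\varsigma(\ba y)/\varsigma(y).$$
Sequences which share their first $m$ blocks share their first $m$ letters. So {\bf(H1)} follows from \eqref{eq:qi}.

Suppose that the blocks of $x$ and $y$ with indices in $(-m,m)$ coincide, where $m\ge1$, and let $a_0\dots a_{n-1}$ be the central block. Then $d_\theta(T^ix,T^iy)\le\theta^{m-1+\min(i,n-i)}$ for $0\le i<n$. By admissibility,
\begin{equation}\label{eq:blocksum}
\sum_{i<n}L(a_i)\,d_\theta(T^ix,T^iy)\le\theta^{m-1-J/2}\sum_{i<n}\theta^{\min(i,n-i)/2}\le C\theta^m .
\end{equation}
Hence $\tilde L$ is bounded. Also $\tilde r\le S_{\mathfrak r}r$ is integrable by Kac's formula.

Next, $\tilde H(x,s)=S_i\psi(x)+H(T^ix,s-S_i\tau(x))$ with $i=N_s(x,0)$. This function is almost everywhere continuous. On a given cell, each $S_if$ with $i\le n$ has bounded oscillation by \eqref{eq:blocksum}. As $\inf\tau>0$, the index $N_s(x,0)$ takes a bounded number of values on the cell. For each of these values $\tilde H$ has bounded oscillation, by {\bf(H3)} and \eqref{eq:blocksum}. This proves {\bf(H3$'$)}.

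Finally, the blocks containing a letter with $r>t/(2k)$ have $\tilde\nu$-measure at most $R(t/(2k))/\nu(Y)$, by Kac's formula. The blocks longer than $\sqrt t$ have measure $O(e^{-c\sqrt t})$, by Lemma \ref{lem:Y}. The other blocks with $\tilde r>t$ have measure at most $C_k\sum_{l\le\sqrt t}(l/t)^k$, by Lemma \ref{lem:HJ}. This proves \eqref{eq:Rtilde}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:induce}, the results of Sections \ref{sec:many} and \ref{sec:few} which rest on {\bf(H3$'$)} apply to the new system. This gives the assertions about $\fg$, $\Gamma$ and $\cL$, Lemma \ref{lem:reg}(a), and parts (a) and (b) with $\tilde R$ and
$$\tilde N_t=\#\{1\le j\le N_t:T^jx\in Y\}$$
in place of $R$ and $N_t$. It remains to compare $\tilde N_t$ with $N_t$. For measurable $E\subset X$ we have $\mu(N_t\ge1,\ Tx\in E)\le t\nu(E)/\bt$. So by Lemma \ref{lem:Y},
\begin{equation}\label{eq:NN}
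\mu(N_t\ge l,\ \tilde N_t\le l/2)\le Cte^{-cl}.
\end{equation}

(a) Choose $J$ so large that $\delta<\nu(Y)/\bt=1/\tilde\nu(\tilde\tau)$. By \eqref{eq:NN}, up to a set of exponentially small measure,
$$\{\tilde N_t\ge\delta t\}\subset\{N_t\ge\delta t\}\subset\{\tilde N_t\ge\delta t/2\}.$$
This proves (a) for nonnegative test functions, and hence for all.

(b) Fix $k>2k_0+3$. Since $U_t=O(t)$ and $D_t=O(t^{k_0})$, \eqref{eq:Rtilde} shows that the error term for the new system is $O(D_tR(\eps t)U_t)+o(1)$, with a smaller $\eps$. So it suffices to prove that
\begin{equation}\label{eq:diff}
\mu(N_t\ge1,\ \tilde N_t=0)\le CR(\eps t)\log t+o(1/D_t).
\end{equation}
Put $u=\tau(x)-s\in(0,\tau(x)]$ and $S=S_lr(Tx)$. If $1\le N_t\le l$, then $t-S<u\le t$. The set of such $u$ has length at most $\min(r(x_0),S)$, and it is empty unless $\max(r(x_0),S)>t/2$. By \eqref{eq:qi} and Lemma \ref{lem:HJ},
$$\mu(1\le N_t\le l)\le ClR(t/2)+C\nu(S_lr>t/2)\le ClR\big(t/(4k)\big)+C(l/t)^k .$$
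Take $l=\lceil C_1\log t\rceil$ with $C_1$ large, and use \eqref{eq:NN} for the orbits with $N_t>l$. This gives \eqref{eq:diff}.

Part (c) was proved in Section \ref{sec:few}. \qed

\subsection{Proofs of the corollaries and of Proposition \ref{prop:change}}
Below, $\Lambda$ and $q$ are those of the new system.

\begin{proof}[Proof of Corollary \ref{cor:d1}]
Let $\alpha=2$ in the Gaussian case. By \eqref{eq:conv}, $tq(\eta/D_t)\to c|\eta|^\alpha$ locally uniformly. The ratio $D_{2t}/D_t$ is bounded, and evaluating $2tq(1/D_t)$ in two ways gives $D_{2t}/D_t\to2^{1/\alpha}<2$. So there is $\gamma<1$ with $D_t/D_n\le C(t/n)^\gamma$ for $1\le n\le t$. It follows that $D_t(U_t+\log t)=O(t)$. Since $r$ is integrable, $tR(\eps t)\to0$, and the error in Theorem \ref{thm:main}(b) is $o(1)$. Hence the MLLT is equivalent to $\sup_W|\cI_{t,W}[N_t=0]|=o(1/D_t)$. This gives the second assertion.

Both $\{N_t=0\}$ and its image under $\Phi^t$ lie over $\{r>t\}$. If $\fX$ is local, then truncating $\int_0^{\tau(x)}|\fX|ds$ at a large multiple of $\log t$ gives
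$$\int_{r>t}|\fX|\,d\mu\le CR(t)\log t+Ct^{-k_0-1}=o(1/D_t).$$
The same applies to $\fY$, and the first assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:d}]
(a) We have $U_t+\log t=O(t)$ and $\eps tR(\eps t)\le\int_{r>\eps t}r\,d\nu$. By \eqref{eq:tail} and Lemma \ref{lem:reg}(a), the error in Theorem \ref{thm:main}(b) is $o(1)$. Moreover, $\mu(N_t=0)=\bt^{-1}\int(\tau-t)_+d\nu=o(1/D_t)$.

Conversely, if $H$ is bounded, then $\varphi_t$ is bounded on $\{N_t=0\}$, uniformly in $t$. Take $\fX=\fY=1$, $W=0$, and $\fZ\ge0$ equal to $1$ on a large ball. The MLLT and Theorem \ref{thm:main}(a) give $\mu(N_t=0)=o(1/D_t)$. If $r\le C\tau$, then $\mu(N_t=0)\ge c\int_{r>2Ct}r\,d\nu$, and \eqref{eq:tail} follows.

(b) Here $D_tR(\eps t)(U_t+\log t)\le t^{\max(1,d/\alpha)-\alpha+o(1)}\to0$, and we conclude as in the previous proof.

(c) Here $D_tR(\eps t)M_t\le CR(\eps t)\max(t,t^{d/\alpha})\to0$.
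\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:change}]
Use the same $L$ and $Y$ for both flows. Then $\kappa(\xi,0)$ is the same for both. By \eqref{eq:kappa} and $|\beta|\le|\Lambda|$, we have $\kappa(\xi,0)=\tilde\nu(\tilde\tau)\Lambda(\xi)(1+o(1))$ as $\xi\to0$. Hence $\bt\Lambda(\xi)=\bt'\Lambda'(\xi)(1+o(1))$. By Lemma \ref{lem:char}, $\exp(-n\Lambda'(B_n^{-1}\eta))\to\Theta(\eta)$ locally uniformly. As $\Theta$ has no zeros, $-n\Lambda'(B_n^{-1}\eta)$ converges to the continuous logarithm of $\Theta$. For $n=\lfloor t\bt'/\bt\rfloor$, so does $-t\Lambda(B_n^{-1}\eta)$. Now apply Lemma \ref{lem:char} again.
\end{proof}

\section{Young towers}\label{sec:YT}

\subsection{Setup and results}
Let $\mathbb F$ be a measurable self-map of a compact metric space $\mathbb M$. Let $\Delta_0\subset\mathbb M$ be partitioned into sets indexed by $\cA$, and let $\fn:\Delta_0\to\mathbb N$ be constant on each of them. Suppose that $\hat T=\mathbb F^{\fn}$ maps $\Delta_0$ to itself and preserves a probability measure $\hat\nu$ with $\hat\nu(\fn)<\infty$. It need not be a first return map. We equip $\mathbb M$ with the invariant measure $\hat\nu(\fn)^{-1}\sum_{j\ge0}\mathbb F^j_*(\hat\nu|_{\fn>j})$. Let $\mathsf s(z,z')$ be the first time at which the $\hat T$-itineraries of $z$ and $z'$ differ. We assume:
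\begin{enumerate}
\item[(Y1)] The stationary law $\nu$ of the itineraries satisfies {\bf(H1)}.
\item[(Y2)] For $0\le k<\mathsf s(z,z')$ and $0\le j<\fn(\hat T^kz)$,
$$\operatorname{dist}(\mathbb F^j\hat T^kz,\ \mathbb F^j\hat T^kz')\le C\theta^{\min(k,\ \mathsf s(z,z')-k)}.$$
\end{enumerate}
These are the standard properties of expanding and hyperbolic Young towers \cite{Y98,Y99,MV16}. In (Y2), distances contract with the number of returns, and no contraction is required between returns. This is where we depart from assumption (B2) of \cite[Section 5]{DN20}.

A bounded function on $\mathbb M$ is \emph{dynamically H\"older} if its increments between the points in (Y2) obey the same bound, with some $\theta<1$. All H\"older functions have this property. Let $\upsilon>0$ be dynamically H\"older and almost everywhere continuous, and suppose that $\sum_{j<\fn}\upsilon\circ\mathbb F^j$ is bounded away from zero on $\Delta_0$. Let $\Psi^t$ be the suspension over $\mathbb F$ with roof $\upsilon$, acting on $\aleph\subset\mathbb M\times\R$. Let $\chi:\aleph\to\R^d$ be bounded and almost everywhere continuous, with $\check\chi(z)=\int_0^{\upsilon(z)}\chi(z,u)du$ dynamically H\"older. Put $\chi_t=\int_0^t\chi\circ\Psi^udu$.

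Test functions, the group $\Gamma$, the series \eqref{eq:L} and the MLLT are defined for $(\Psi,\chi)$ exactly as in Section \ref{sec:res}. These definitions make no reference to the tower.

\begin{theorem}\label{thm:YT}
There is a system satisfying {\bf(H1)}--{\bf(H3)}, with $r,L\le C\fn$, and an almost everywhere continuous factor map $\iota:\Omega\to\aleph$ such that $\varphi_t=\chi_t\circ\iota$. Test functions on $\aleph$ and their lifts have the same series \eqref{eq:L}. Consequently, if $\chi_t$ satisfies {\bf(H4)}, then Theorem \ref{thm:main} and its corollaries apply to $(\Psi,\chi)$. In particular, the MLLT holds for all test functions on $\aleph$ if $\int_{\fn>t}\fn\,d\hat\nu=o(1/D_t)$.
\end{theorem}

\begin{corollary}\label{cor:L2}
Suppose that $\fn\in L^2(\hat\nu)$ and $\chi$ has zero mean. Then $\chi_t/\sqrt t$ converges to a Gaussian law. Assume that its covariance matrix is nonsingular. If $d\le2$, or if $\hat\nu(\fn>t)=o(t^{-1-d/2})$, then the MLLT holds for all test functions on $\aleph$.
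\end{corollary}

\begin{remark}
Theorem \ref{thm:YT} gives a statement on $\aleph$ in all arithmetic cases, so it overcomes the difficulties (D1) and (D2) raised in \cite[Section 4]{DN20}. Suppose also that $\hat T$ arises from a tower with exponential tails for the first return map to a set $\mathbb M_0\subset\mathbb M$, as is common for billiards. Then every test function supported over $\mathbb M_0$ lifts to a local one. So Corollaries \ref{cor:d1} and \ref{cor:d}(b) solve, for such towers, the lifting problem described in \cite[Section 1]{MPT26}.
\end{remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:YT}]
Increase $\theta$ so that it serves for $\upsilon$ and $\check\chi$ too. Consider two points of the natural extension of $\hat T$ whose itineraries agree on $[-k,k]$. By (Y2), their projections $z,z'$ satisfy $\operatorname{dist}(\mathbb F^jz,\mathbb F^jz')\le C\theta^k$ for $j<\fn(z)$. Thus $\mathbb F^jz$, $\upsilon(\mathbb F^jz)$ and $\check\chi(\mathbb F^jz)$ are functions $z_j(x)$, $\upsilon_j(x)$ and $\check\chi_j(x)$ of the itinerary $x\in X$. They are Lipschitz on the sets $[a]$ with $\fn(a)>j$, uniformly in $a$ and $j$. They are defined on a set of full measure, which is dense, and we extend them by continuity. Note that $|\check\chi_j|\le\|\chi\|_\infty\upsilon_j$.

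Put $\tau_j=\sum_{i<j}\upsilon_i$, $\psi_j=\sum_{i<j}\check\chi_i$ and $f=(\psi_\fn,\tau_\fn)$. Extend functions on $\aleph$ by zero to $\mathbb M\times\R$. For $\tau_j(x)\le s<\tau_{j+1}(x)$ put
$$\iota(x,s)=(z_j(x),\ s-\tau_j(x)),\qquad H(x,s)=\psi_j(x)+\int_0^{s-\tau_j(x)}\chi(z_j(x),u)\,du .$$
Then $\iota$ is a factor map, $\varphi_t=\chi_t\circ\iota$ almost everywhere, $\iota$ and $H$ are almost everywhere continuous, and {\bf(H2)} holds with $r,L\le C\fn$. If $x_0=y_0$ and $j'$ is the index associated with $(y,s')$, then
\begin{align*}
|H(x,s)-H(y,s')|&\le C+|\psi_j(x)-\psi_j(y)|+\|\chi\|_\infty|\tau_j(y)-\tau_{j'}(y)|\\
&\le C\fn(x_0)\,d_\theta(x,y)+C(1+|s-s'|).
\end{align*}
This is {\bf(H3)}.

It remains to compare the two series. Solutions of \eqref{eq:Gamma} on $\aleph$ lift to $\Omega$. Conversely, let $u$ solve \eqref{eq:Gamma} on $\Omega$. Let $\mathcal F$ be the $\sigma$-algebra generated by $\iota$, and let $w=\mathbb E(u|\mathcal F)$. Then
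$$\mathbb E(u\circ\Phi^t|\mathcal F)=e^{i(\la\xi,\varphi_t\ra+bt)}w,\qquad\mathbb E(u\circ\Phi^t|\Phi^{-t}\mathcal F)=w\circ\Phi^t .$$
Since $\Phi^{-t}\mathcal F\subset\mathcal F$, the second function is an orthogonal projection of the first. They have the same $L^2$ norm, so they coincide. By ergodicity, $|w|$ is constant. If $w\ne0$, then $w/|w|$ is a solution on $\aleph$ and $u$ is a constant multiple of it, so both series contain the same term. If $w=0$, then $u$ is orthogonal to all lifts and its term vanishes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
The CLT is known, see \cite{MV16,MT04}; in our setting it can be seen as follows. The function $\psi$ has zero mean, lies in $L^2$, and is within $C\theta^k$ in $L^2$ of a function of $x_{-k},\dots,x_k$. The sequence $(x_j)$ is exponentially $\phi$-mixing. So $S_n\psi$ satisfies the CLT by \cite[Theorem 21.1]{Bi68} and the Cram\'er--Wold device. Proposition \ref{prop:change} with $\tau'=1$, $H'=0$ transfers it to the flow. Now $D_t=t^{d/2}$. We have $\int_{\fn>t}\fn\,d\hat\nu=o(1/t)$ since $\fn\in L^2$, and the integral is $o(t^{-d/2})$ under the stated tail condition. So Theorem \ref{thm:YT} applies.
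\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Reward renewal processes and sharpness}\label{ss:iid}
Let $\nu$ be a product measure, let $\psi$ and $\tau$ depend only on $x_0$, and let $H=0$. Then $\varphi_t$ is a stationary reward renewal process with discrete jumps. Suppose that $\tau$ is integrable and bounded away from zero, and that $n^{-1/\alpha}S_n\psi$ converges to a stable law which is not concentrated on a hyperplane. By Proposition \ref{prop:change}, {\bf(H1)}--{\bf(H4)} hold with $L=1$ and $D_t\asymp t^{d/\alpha}$, whatever the dependence between $\psi$ and $\tau$.

By Corollary \ref{cor:d}(a), the MLLT holds for all test functions if and only if $\nu(\tau>t)=o(t^{-1-d/\alpha})$. Taking $\psi$ bounded and $\tau$ integer valued, and spreading the reward $\psi$ over $0\le s<1$, we see that the tail condition in Corollary \ref{cor:L2} is optimal for $d\ge3$.

In Corollary \ref{cor:d}(c), $o$ cannot be replaced by $O$ when $d>\alpha$. Take letters $a_j$, $j\ge1$, with
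$$\nu[a_j]=c\,2^{-jd/\alpha},\qquad\tau(a_j)=2^j,\qquad\psi(a_j)=0,$$
and let $\tau=1$ on the other letters, which carry the distribution of $\psi$. Then $\tau$ is integrable and $R(t)=O(t^{-d/\alpha})$. Let $\fX=\fY=1_{\{s<1\}}$, $W=0$ and $t=2^j$. The orbits starting in $[a_j]\times[0,1)$ have $N_t=1$ and $\varphi_t=0$. For $\fZ\ge0$ with $\fZ(0)=1$, they add at least $c'/D_t$ to the main term of Theorem \ref{thm:main}(a). So the MLLT fails. If $\alpha>1$ and $d\ge\alpha^2$, then $R(t)=O(t^{-\alpha})$ in this example. Hence the condition $d<\alpha^2$ in Corollary \ref{cor:d}(b) is optimal as well.

\subsection{Axiom A flows and Sinai billiard flows with finite horizon}
An Axiom A flow with a Gibbs measure is a continuous factor of a suspension over a subshift of finite type \cite{BR75}. The first return to one symbol gives a tower with exponential tails. The Sinai billiard map with finite horizon has such a tower by \cite{Y98}. So Corollary \ref{cor:L2} gives the MLLT for every zero mean H\"older observable with nonsingular covariance, in any dimension. The minimality and arithmetic assumptions of \cite[Section 6]{DN20} are not needed.

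\subsection{Suspensions over Pomeau--Manneville maps}
Let $\alpha>1$, $\mathbb F(z)=z(1+(2z)^{1/\alpha})$ on $[0,1/2]$ and $\mathbb F(z)=2z-1$ on $(1/2,1]$. The first return to $(1/2,1]$ gives a tower with $\hat\nu(\fn>t)\asymp t^{-\alpha}$ \cite{Y99}. Let $\upsilon>0$ be H\"older. Let $\chi$ be a real valued observable as in Section \ref{sec:YT}, with zero mean and $\check\chi$ H\"older. The range $\alpha>2$ is covered by Corollary \ref{cor:L2}, and in the non-arithmetic case by \cite{DN20}.

For $1<\alpha\le2$ we use the following results of Gou\"ezel \cite{G04} for the map, which pass to the flow by Proposition \ref{prop:change} with $\tau'=\fn$. If $\check\chi(0)\ne0$, there is a non-degenerate $\alpha$-stable limit, with normalization $t^{1/\alpha}$ for $\alpha<2$ and $\sqrt{t\log t}$ for $\alpha=2$. If $\check\chi$ vanishes near $0$, the standard CLT holds.

\begin{proposition}
Let $1<\alpha\le2$.
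\begin{enumerate}
\item[(a)] If $\check\chi(0)\ne0$, then the asymptotics of the MLLT hold for all test functions, uniformly in $|W|\le ct$ for some $c>0$. They are uniform in $W\in\R$ if $\alpha>(1+\sqrt5)/2$.
\item[(b)] Suppose that $\chi$ vanishes over a neighbourhood of $0$ and the limiting variance is positive. Then the MLLT holds whenever $\fX$ or $\fY$ vanishes over a neighbourhood of $0$. It holds for all test functions if $\alpha>3/2$, and it fails for $\fX=\fY=1$, $W=0$ if $\alpha\le3/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Between two returns, an orbit spends a bounded time outside any fixed neighbourhood of the neutral orbit.

(a) Suppose that $\check\chi(0)>0$. Then $\varphi_t\ge3ct-C(N_t+1)$ for some $c>0$. For small $\delta$ and large $t$ we get $\varphi_t\ge2ct$ on $\{N_t<\delta t\}$. So $\cI_{t,W}[N_t<\delta t]=0$ for $|W|\le ct$, and Theorem \ref{thm:main}(a) applies. Condition \eqref{eq:tail} holds if $\alpha-1>1/\alpha$.

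(b) The test functions in question are local, so Corollary \ref{cor:d1} applies. Also $H$ is bounded, $r\le C\tau$ and $\int_{r>t}r\,d\nu\asymp t^{1-\alpha}$. The rest follows from Corollary \ref{cor:d}(a) and its proof.
\end{proof}

\subsection{The Bunimovich stadium flow}
The billiard map in a stadium is modelled by a hyperbolic Young tower with $\hat\nu(\fn>t)=O(t^{-2})$, in which the contraction along stable manifolds is not exponential; see \cite{BG06,CZ08,LMM25}. The free flight, and the integral of a H\"older observable over a free flight, are H\"older functions of the two endpoints of the flight, so they are dynamically H\"older. The induced roof is bounded below, because between two returns the particle crosses the rectangular part of the table.

Let $\chi$ be a real valued H\"older observable with zero mean. By \cite{BG06}, see also \cite{LMM25}, $\chi_t/a_t$ converges to a Gaussian law with some variance $\sigma^2$. If the average of $\chi$ over the orbits perpendicular to the flat sides is nonzero, then $a_t=\sqrt{t\log t}$ and $\sigma>0$. Otherwise $a_t=\sqrt t$. In both cases $\int_{\fn>t}\fn\,d\hat\nu=O(1/t)=o(1/a_t)$, and Theorem \ref{thm:YT} gives the following.

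\begin{proposition}
For the stadium flow, every real valued zero mean H\"older observable with $\sigma>0$ satisfies the MLLT for all test functions.
\end{proposition}

\end{document}
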